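\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}

\title[The exact threshold for Seidel matrices modulo $2^e$]
{On the exact threshold for the characteristic polynomial of a Seidel matrix modulo a power of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greaves and Yatsyna proved that, for $e\geqslant 3$, the characteristic polynomials of the Seidel matrices of order $n$ fall into at most $2^{\binom{e-2}{2}}$ congruence classes modulo $2^e$ when $n$ is even, and at most twice as many when $n$ is odd.
Greaves and Phan showed that these bounds are attained once $n$ is large enough, and left open how large $n$ needs to be.
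We answer this question exactly for all sufficiently large $e$: the bound is attained if and only if
\[
n>(3\cdot 2^{e-1})^{1/3}+(3\cdot 2^{e-4})^{1/9}+\tfrac{11}{12}.
\]
We also find the number of classes up to a constant factor whenever $2^e$ is at most a fixed power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a simple graph with adjacency matrix $A$.
Write $\mathbf 1$ for the all-ones vector and $J$ for the all-ones matrix.
The \textbf{Seidel matrix} of $\Gamma$ is $S=J-I-2A$, and every symmetric matrix with zero diagonal and off-diagonal entries $\pm1$ arises in this way.
We are interested in the characteristic polynomial $\chi_S(x)=\det(xI-S)$.
For integers $n\geqslant 1$ and $e\geqslant 3$, let $\mathcal P_{n,e}$ be the set of residues of $\chi_S(x)$ modulo $2^e\mathbb Z[x]$, as $S$ runs over the Seidel matrices of order $n$.

Extending an observation of Haemers about the modulus $2$, Greaves and Yatsyna~\cite[Corollaries 3.4 and 3.13]{GY} proved that
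\begin{equation}\label{eq:GY}
|\mathcal P_{n,e}|\leqslant U(n,e):=
\begin{cases}
2^{\binom{e-2}{2}}, & \text{if $n$ is even},\\
2^{\binom{e-2}{2}+1}, & \text{if $n$ is odd}.
\end{cases}
\end{equation}
They conjectured that, for each $e$, equality holds for all large $n$.
Greaves and Phan~\cite{GP} confirmed the conjecture by taking disjoint unions with what they call lift graphs.
Their bounds on $n$ are recursive, and some of their lift graphs contain cycles of factorial length.
They remark that these bounds appear to be far from optimal, and they pose the problem of optimising them.

The main result of this paper solves that problem for Seidel matrices, for all but finitely many $e$.
Put
\[
\theta_e:=(3\cdot 2^{e-1})^{1/3}+(3\cdot 2^{e-4})^{1/9}+\frac{11}{12}.
\]
We prove (Theorem~\ref{thm:main}) that, for all sufficiently large $e$ and all $n$,
\[
|\mathcal P_{n,e}|=U(n,e)\quad\text{if and only if}\quad n>\theta_e .
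\]
The last step of the proof uses the Subspace Theorem, so the meaning of ``sufficiently large'' is ineffective.
Without that step we obtain an effective result (Theorem~\ref{thm:effective}) that decides every $n$ with $|n-\theta_e|\geqslant 2^{-e/100}$, and so leaves at most one value of $n$ open.
We also find the order of magnitude of $|\mathcal P_{n,e}|$ far below the threshold.
Table~\ref{tab:results} compares these results with the earlier ones.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Range & $|\mathcal P_{n,e}|/U(n,e)$ & Reference\\ \hline
all $n$ & $\leqslant 1$ & \cite{GY}\\
$n$ large in terms of $e$ & $=1$ & \cite{GP}\\
$n>\theta_e$, $e$ large & $=1$ & Theorem~\ref{thm:main}\\
$n\leqslant\theta_e$, $e$ large & $<1$ & Theorem~\ref{thm:main}\\
$n\geqslant 2^{e/K}$, $K$ fixed & $\asymp\prod_{r=3}^K\min(1,n^r/2^e)$ & Theorem~\ref{thm:below}
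\end{tabular}
\end{center}
\caption{The number of congruence classes, relative to the bound \eqref{eq:GY}.}
\label{tab:results}
\end{table}

The sets $\mathcal P_{n,e}$ were introduced in order to study equiangular lines.
When equality holds in \eqref{eq:GY}, one can list $\mathcal P_{n,e}$ by sampling Seidel matrices until $U(n,e)$ classes have appeared, and then use the list to discard candidate spectra.
This was done in \cite{GY} to exclude $50$ equiangular lines in $\mathbb R^{17}$, and again in \cite{GSY21,GS24}.
The maximum in $\mathbb R^{17}$ is now known to be $48$~\cite{GSY23}.
Our results concern large $e$, and we claim no new bounds for equiangular lines.

The shape of $\theta_e$ can be explained as follows.
The coefficient of $x^{n-3}$ in $\chi_{S+I}(x)$ is four times the number of coherent triples of $S$.
It can therefore take all of its permitted residues only if $\binom n3$ is at least about $2^{e-2}$, and this gives the first term.
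When $\binom n3$ barely exceeds $2^{e-2}$, some residues force $S$ or $-S$ to have few coherent triples.
This confines the next coefficient to a short interval, and gives the other two terms.
Most of our work goes into showing that there is no further obstruction.
The idea of altering coefficients by adding components built from paths and cycles comes from \cite{GP}.
We use blow-ups of paths and cycles, which make these components small enough.

The paper is arranged as follows.
Section~\ref{sec:coeffs} gives formulae for the first few coefficients and an inequality between two of them.
In Section~\ref{sec:dials} we build small graphs that move one coefficient and fix all the earlier ones.
In Section~\ref{sec:construct} we use them to produce many classes with a given number of coherent triples.
Section~\ref{sec:threshold} contains the proofs of the main theorems, and we end with some remarks on what remains open.

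\section{Relations for the first coefficients of the characteristic polynomial}\label{sec:coeffs}

In this section we express the first coefficients of $\chi_{S+I}(x)$ in terms of walks and of coherent sets.
Throughout the paper, $\cup$ applied to graphs denotes disjoint union.
Implied constants are absolute unless we say otherwise.

\subsection{Walks and coherent sets}

Let $\Gamma$ have $n$ vertices, $m$ edges, adjacency matrix $A$ and Seidel matrix $S$.
Put $M=S+I=J-2A$ and write $\chi_M(x)=\sum_r a_rx^{n-r}$, with $a_r=0$ for $r>n$.
The \textbf{class} of $\Gamma$, or of $S$, is the element of $\mathcal P_{n,e}$ given by $\chi_S(x)$.
Since $\chi_S(x)=\chi_M(x+1)$, two graphs of order $n$ have the same class if and only if their coefficients $a_r$ agree modulo $2^e$.
Put $c_r=a_r/(-2)^r$, so that the residue of $a_r$ modulo $2^e$ carries the same information as that of the rational number $c_r$ modulo $2^{e-r}\mathbb Z$.

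Let $w_j=\mathbf 1^\top A^j\mathbf 1$ and $t_j=\tr A^j$ be the numbers of walks and of closed walks of length $j$.
Thus $w_0=n$, $t_1=0$ and $w_1=t_2=2m$.
Recall that $w_j$ is even for $j\geqslant1$ \cite[Lemma 2.5]{GY}.
Define
\[
P_\Gamma=\det(I-uA)=\exp\Big(-\sum_{j\geqslant 1}\frac{t_j}{j}u^j\Big),\qquad
W_\Gamma=\sum_{j\geqslant0}w_ju^j,\qquad
D_\Gamma=\sum_{r\geqslant0}c_ru^r .
\]
Under disjoint union, $P$ is multiplicative and $W$ is additive.
We have $D_\Gamma=\det(I-uA+\frac u2J)$, so the matrix determinant lemma gives
\begin{equation}\label{eq:D}
D_\Gamma=P_\Gamma\cdot\Big(1+\frac u2W_\Gamma\Big).
\end{equation}
This is a restatement of \cite[Lemma 3.1]{GY}.
In particular $c_0=1$, $c_1=n/2$ and $c_2=0$.

As in the theory of two-graphs~\cite{Seidel}, a triple of vertices is \textbf{coherent} if it spans an odd number of edges, and a $4$-set is \textbf{coherent} if all four of its triples are.
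Let $T$ and $Q$ be the numbers of coherent triples and of coherent $4$-sets.
We regard $a_r$, $c_r$, $T$ and $Q$ as functions of $\Gamma$ or of $S$, as convenient.

\begin{lemma}\label{lem:TQ}
Let $S$ be the Seidel matrix of a graph with $n$ vertices and $m$ edges. Then
\begin{enumerate}[(i)]
\item $a_3=4T$ and $a_4=-16Q$, that is, $c_3=-T/2$ and $c_4=-Q$;
\item $T\leqslant nm$ and $T\equiv nm \pmod 2$;
\item $T(-S)=\binom n3-T(S)$ and $Q(S)-Q(-S)=\frac{n-3}{4}\big(2T(S)-\binom n3\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugating $S$ by a diagonal $\{\pm1\}$-matrix changes neither coherence nor the principal minors of $M$.
So, in examining a set of vertices, we may assume that one of them is adjacent to none of the others.
The minor of a triple is then seen to be $-4$ if the triple is coherent and $0$ if not.
In a $4$-set, the other three vertices span $0$, $1$, $2$ or $3$ edges, and the set contains $0$, $2$, $2$ or $4$ coherent triples respectively.
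In the first three cases the minor has two equal rows, and in the last case it equals $-16$.
This proves (i).

Part (ii) holds because each edge lies in $n-2$ triples.
For (iii), negating $S$ exchanges coherent and incoherent triples.
Hence, if $Q'$ is the number of $4$-sets with exactly two coherent triples, then $\binom n4=Q(S)+Q'+Q(-S)$ and $(n-3)T(S)=4Q(S)+2Q'$.
Now eliminate $Q'$.
\end{proof}

\begin{corollary}\label{cor:formulae}
For a graph with $n$ vertices and $m$ edges,
\begin{align}
T&=nm-w_2+\tfrac23t_3,\label{eq:T}\\
Q&=\tfrac16nt_3+\tfrac12m^2+\tfrac14t_4-\tfrac12w_3,\label{eq:Q}\\
c_5&=\tfrac14nm^2-\tfrac18nt_4-\tfrac12mw_2+\tfrac12w_4-\tfrac15t_5.\label{eq:c5}
\end{align}
\end{corollary}
\begin{proof}
We have
\[
P_\Gamma\equiv1-mu^2-\tfrac13t_3u^3+\big(\tfrac12m^2-\tfrac14t_4\big)u^4+\big(\tfrac13mt_3-\tfrac15t_5\big)u^5 \pmod{u^6}.
\]
Substitute this into \eqref{eq:D} and use Lemma~\ref{lem:TQ}(i).
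\end{proof}

\subsection{A bound for the number of coherent $4$-sets}

For real $n>0$ and $\tau\geqslant0$, define
\[
R_n(\tau):=\frac{nz^3}{6}+\frac{z^4}{24},\qquad\text{where } z=\sqrt{2\tau/n}.
\]

\begin{proposition}\label{pro:Qbound}
Let $C>0$, and let $S$ be a Seidel matrix of order $n$ with $T\leqslant Cn^{7/3}$.
Then $Q\leqslant R_n(T)+O_C(n^{5/2})$.
\end{proposition}
\begin{proof}
We may assume that $n$ is large, and we let implied constants depend on $C$.
Put $z=\sqrt{2T/n}=O(n^{2/3})$.
Since $a_1=-n$ and $a_2=0$, Lemma~\ref{lem:TQ}(i) and Newton's identities give
\[
\tr M^2=n^2,\qquad \tr M^3=n^3-12T,\qquad \tr M^4=n^4-16nT+64Q .
\]
Let $\lambda_1\geqslant\dots\geqslant\lambda_n$ be the eigenvalues of $M$.
Define $\sigma\geqslant0$ and $s$ by $\sigma^2=\sum_{i\geqslant2}\lambda_i^2=n^2-\lambda_1^2$ and $s=-\sum_{i\geqslant2}\lambda_i^3$.
From $\tr M^3\leqslant\lambda_1\tr M^2$ we get $n-\lambda_1\leqslant 12T/n^2$.
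Hence $\sigma^2\leqslant 24T/n=O(n^{4/3})$ and $|s|\leqslant\sigma^3=O(n^2)$.
Expanding $\lambda_1^3=(n^2-\sigma^2)^{3/2}$ gives
\begin{equation}\label{eq:third}
6nz^2=12T=n^3-\lambda_1^3+s=\frac32n\sigma^2-\frac{3\sigma^4}{8n}+s+O(n).
\end{equation}
In particular $\sigma^2=4z^2+\delta$, where $\delta=-2s/(3n)+O(n^{2/3})=O(n)$.

Next, $\tr M^4\leqslant(n^2-\sigma^2)^2+\sigma^4$.
Using \eqref{eq:third} to replace $16nT$, we find that
\begin{equation}\label{eq:fourth}
64Q\leqslant\tfrac43ns+\tfrac32\sigma^4+O(n^2)=\tfrac43ns+24z^4+O(n^{7/3}).
\end{equation}
Finally,
\[
s\leqslant(4z^2+\delta)^{3/2}=8z^3+3z\delta+O(|\delta|^{3/2})=8z^3-2zs/n+O(n^{3/2}).
\]
Solving for $s$ gives $s\leqslant 8z^3-16z^4/n+O(n^{3/2})$, and we substitute this into \eqref{eq:fourth}.
\end{proof}

\section{Small graphs that move one coefficient}\label{sec:dials}

In this section the order $n$ is fixed, and we construct components whose exchange has a known effect on $D_\Gamma$.

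\subsection{Trades}

Let $r\geqslant3$, and let $X$ and $Y$ be graphs with the same number of vertices and the same number of edges.
We call $(X,Y)$ an \textbf{$r$-trade of value $s$} if
\[
D_{\Gamma\cup Y}-D_{\Gamma\cup X}\equiv su^r \pmod{u^{r+1}}
\]
for every graph $\Gamma$ such that $\Gamma\cup X$ has order $n$.
The \textbf{order} of the trade is the order of $X$.
Values add when we take disjoint unions of $r$-trades.
For any $X$ and $Y$, put $\rho=P_Y/P_X\in\mathbb Z[[u]]$ and $\omega=W_Y-W_X$.
Then \eqref{eq:D} gives
\begin{equation}\label{eq:exchange}
D_{\Gamma\cup Y}=\rho\cdot\Big(D_{\Gamma\cup X}+\frac u2\,\omega\, P_{\Gamma\cup X}\Big).
\end{equation}

A \textbf{blow-up} of a graph is obtained by replacing each vertex with a nonempty independent set and each edge with a complete bipartite graph.

\begin{lemma}\label{lem:path}
Let $r\geqslant3$, and let $n_1,\dots,n_r$ be positive integers with sum $N$ and product $\Pi$.
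There is an $r$-trade $(X,Y)$ of value $\Pi$ and order at most $2N$.
Moreover, there is an integer $\gamma=O_r(N^{r+1})$ such that, for every $\Gamma$,
\[
D_{\Gamma\cup Y}-D_{\Gamma\cup X}\equiv \Pi u^r+\gamma u^{r+1}\pmod{u^{r+2}}.
\]
\end{lemma}
\begin{proof}
Let $B$ be the blow-up of the path on $r$ vertices whose consecutive parts $V_1,\dots,V_r$ have sizes $n_1,\dots,n_r$.
Put
\[
X=(B-V_1)\cup(B-V_r),\qquad Y=B\cup(B-V_1-V_r).
\]
By inclusion and exclusion, $w_j(Y)-w_j(X)$ counts the walks of length $j$ in $B$ that meet both $V_1$ and $V_r$.
Likewise $t_j(Y)-t_j(X)$ counts the closed ones.
There are no such walks for $j<r-1$, there are $2\Pi$ of them for $j=r-1$, and there are no closed ones for $j<2r-2$.
Thus $X$ and $Y$ have equally many vertices and equally many edges.
Since $2r-2\geqslant r+1$, we also have
\[
\omega=2\Pi u^{r-1}+\omega_ru^r+\cdots,\qquad \rho=1+\rho_{r+1}u^{r+1}+\cdots,
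\]
where $\omega_r$ is even, $\rho_{r+1}$ is an integer, and both are $O_r(N^{r+1})$.
As $P_{\Gamma\cup X}\equiv1\pmod{u^2}$, the result follows from \eqref{eq:exchange} with $\gamma=\omega_r/2+\rho_{r+1}$.
\end{proof}

The next trade gains a factor of $n$ from the coefficient $c_1=n/2$.

\begin{lemma}\label{lem:cycle}
Let $p\geqslant3$, and let $n_1,\dots,n_p$ be positive integers with sum $N$ and product $\Pi$.
There is a $(p+1)$-trade of order $O(N)$ whose value is an integer of the form $2n\Pi+O_p(N^{p+1})$.
\end{lemma}
\begin{proof}
Let $Z$ be the blow-up of the $p$-cycle with parts of sizes $n_1,\dots,n_p$.
Let $X=Z\cup Z$, and let $Y$ be the blow-up of the $2p$-cycle with parts of sizes $n_1,\dots,n_p,n_1,\dots,n_p$.
Both $X$ and $Y$ are double covers of $Z$, so $\omega=0$.
A closed walk in $Z$ lifts to two closed walks in $X$.
It lifts to two closed walks in $Y$ if it winds around the $p$-cycle an even number of times, and to none otherwise.
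The number of closed walks of length $j$ in $Z$ with odd winding number is $0$ for $j<p$, is $2p\Pi$ for $j=p$, and is $0$ for $j=p+1$ by parity.
Hence $\rho\equiv1+4\Pi u^p\pmod{u^{p+2}}$.
When $\Gamma\cup X$ has order $n$, equation \eqref{eq:exchange} gives
\[
D_{\Gamma\cup Y}-D_{\Gamma\cup X}\equiv4\Pi u^p+2n\Pi u^{p+1}\pmod{u^{p+2}}.
\]
Now let $(X',Y')$ and $\gamma$ be given by Lemma~\ref{lem:path} for the integers $4n_1,n_2,\dots,n_p$.
Then $(X\cup Y',\,Y\cup X')$ is a $(p+1)$-trade of value $2n\Pi-\gamma$.
\end{proof}

\subsection{Dials}

An \textbf{$r$-dial of range $L$} is a family of graphs $H_s$, indexed by the integers $s$ with $|s|\leqslant L$, such that each $(H_0,H_s)$ is an $r$-trade of value $s$.
Its \textbf{order} is that of $H_0$.
A graph \textbf{contains} the dial if it has the form $\Gamma\cup H_0$, and we \textbf{turn} the dial to position $s$ by replacing $H_0$ with $H_s$.
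In a graph of order $n$, this adds $s$ to $c_r$ and fixes $c_0,\dots,c_{r-1}$ and the number of edges.
Several dials contained in one graph are always understood to be vertex-disjoint.

\begin{lemma}\label{lem:dials}
The following dials exist.
\begin{enumerate}[(i)]
\item For $3\leqslant d\leqslant r$ and $L\geqslant1$, an $r$-dial of range $L$ and order $O_d(L^{1/d}+r\log 2L)$.
\item For fixed $r\geqslant4$, large $n$ and $n^{1/r}\leqslant q\leqslant n^{2/3}$, an $r$-dial of range $nq^{r-1}$ and order $O_r(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that we have a list of $r$-trades whose values are positive integers with sum at least $2L$, and that each value is at most one more than the sum of the preceding values.
By induction, the subset sums of the values include every integer from $0$ to $2\lfloor L\rfloor$.
To form $H_s$, choose a subset with sum $\lfloor L\rfloor+s$, and take the second graph of each trade in the subset and the first graph of each other trade.
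This gives an $r$-dial of range $L$.

For (i), use the values $2^i$, from $i=0$ up to the first $i$ with $2^i\geqslant 2L$.
Write $2^i$ as a product of $d$ integers of size at most $2^{\lceil i/d\rceil}$ and $r-d$ ones, and apply Lemma~\ref{lem:path}.
The $i$th trade has order $O_d(2^{i/d}+r)$, and summing over $i$ gives the stated order.

For (ii), put $p=r-1$ and let implied constants depend on $r$.
Let $i$ run from $0$ up to the first $i$ with $2^i\geqslant2q^p$.
Factorising $2^i$ in the same way, Lemma~\ref{lem:cycle} gives an $r$-trade of order $O(2^{i/p})$ and integer value
\[
s_i=2^{i+1}n+O(2^{ir/p}).
\]
Since $2^{i/p}=O(q)=o(n)$, we have $s_i\geqslant 2^in$.
So the values are positive and the last is at least $2nq^p$.
Furthermore,
\[
s_i-(s_0+\dots+s_{i-1})=2n+O(q^r)\leqslant Cq^r
\]
for some constant $C$.
Precede these trades by $r$-trades of values $1,2,4,\dots$ with sum at least $Cq^r$, as in (i) with $d=r$.
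The resulting list has the required property, and its total order is $O(q)$.
\end{proof}

\begin{corollary}\label{cor:tail}
Let $n$ be large and $2^e\leqslant n^3$.
There are $r$-dials of range $2^{e-r}$, one for each $r$ with $6\leqslant r<e$, of total order $O(n^{3/7})$.
\end{corollary}
\begin{proof}
For $r=6$, use Lemma~\ref{lem:dials}(ii) with $q=n^{2/5}$.
For $r\geqslant7$, use Lemma~\ref{lem:dials}(i) with $d=7$; these dials have total order $O(2^{e/7}+e^3)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $2\leqslant K<e$.
Suppose that a graph of order $n$ contains, for each $r$ with $K<r<e$, an $r$-dial of integer range $L_r\leqslant 2^{e-r}$.
Turning these dials to positions $s_r\in\{0,\dots,L_r-1\}$ produces $\prod_r L_r$ distinct classes, without changing $c_0,\dots,c_K$.
If $L_r=2^{e-r}$ for every $r$, then this number is $2^{\binom{e-K}{2}}$.
\end{lemma}
\begin{proof}
The coefficient $c_r$ does not depend on the positions $s_j$ with $j>r$.
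So, if two choices of positions first differ at the index $r$, then the two values of $c_r$ differ by $s_r-s_r'$, which is not divisible by $2^{e-r}$.
\end{proof}

\section{Seidel matrices with a given number of coherent triples}\label{sec:construct}

Call an integer $\tau$ \textbf{admissible} if $n$ is odd or $\tau$ is even.
By Lemma~\ref{lem:TQ}(ii), the number $T$ is always admissible.
If $\alpha$ is the number of admissible residues modulo $2^{e-2}$, then
\begin{equation}\label{eq:alpha}
U(n,e)=\alpha\,2^{\binom{e-3}{2}}.
\end{equation}
Accordingly, we say that $\tau$ is \textbf{full} if the graphs of order $n$ with $T=\tau$ give at least $2^{\binom{e-3}{2}}$ classes.
In this section we find two sufficient conditions for $\tau$ to be full.

\subsection{Many coherent triples}

\begin{proposition}\label{pro:many}
There is an absolute constant $C_0$ with the following property.
Let $n$ be large, let $e\geqslant4$ and $2^e\leqslant n^3$, and let $\tau$ be admissible with $C_0n^{7/3}\leqslant\tau\leqslant\frac12\binom n3$.
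Then some graph of order $n$ with $T=\tau$ contains an $r$-dial of range $2^{e-r}$ for each $r$ with $4\leqslant r<e$.
In particular, $\tau$ is full.
\end{proposition}
\begin{proof}
Take a $3$-dial of range $n$ from Lemma~\ref{lem:dials}(i).
Take a $4$-dial and a $5$-dial of range $n^3$ from Lemma~\ref{lem:dials}(ii), with $q=n^{2/3}$ and $q=n^{1/2}$ respectively.
Together with the dials of Corollary~\ref{cor:tail}, these occupy $O(n^{2/3})$ vertices.
Add isolated vertices to reach order $n$.
This graph has $O(n^{4/3})$ edges, so it has $T\leqslant C_0n^{7/3}$ for a suitable $C_0$.

Now join the added vertices to one another, one edge at a time, until they form a clique.
At the end we have $T>\frac12\binom n3$.
Each step changes $T$ by an integer that has absolute value at most $n$ and is congruent to $n$ modulo $2$.
At some step $T$ passes from a value at most $\tau$ to a value greater than $\tau$.
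Since $\tau$ is admissible, one of these two values has the parity of $\tau$.
As $T=-2c_3$, we can then turn the $3$-dial to make $T=\tau$.
The last assertion follows from Lemma~\ref{lem:count} with $K=3$.
\end{proof}

Proposition~\ref{pro:many} already gives another proof of the theorem of Greaves and Phan for Seidel matrices.
It also yields a refinement of \eqref{eq:GY}, valid for every $n$, which we need for our upper bounds.

\begin{corollary}\label{cor:fibre}
Let $n\geqslant1$ and $3\leqslant K<e$.
At most $2^{\binom{e-K}{2}}$ classes in $\mathcal P_{n,e}$ have any given residues of $a_3,\dots,a_K$ modulo $2^e$.
\end{corollary}
\begin{proof}
By \eqref{eq:D}, adding $2^e$ isolated vertices to $\Gamma$ adds $2^{e-1}uP_\Gamma$ to $D_\Gamma$, and so changes no $a_r$ modulo $2^e$.
We may therefore assume that $n$ is as large as we please in terms of $e$.
Apply Proposition~\ref{pro:many} to each admissible $\tau$ among $2^{e-2}$ consecutive integers, and turn the dials as in Lemma~\ref{lem:count}.
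By \eqref{eq:alpha}, this produces $U(n,e)$ distinct classes, indexed by tuples $(\tau,s_4,\dots,s_{e-1})$.
By \eqref{eq:GY}, there are no other classes.
The proof of Lemma~\ref{lem:count} shows that the residues of $a_3,\dots,a_K$ determine $\tau,s_4,\dots,s_K$.
There remain $2^{\binom{e-K}{2}}$ choices for the other entries.
\end{proof}

\subsection{Few coherent triples}

When $\tau$ has order $n^{7/3}$, we must reach values of $Q$ very close to the bound of Proposition~\ref{pro:Qbound}.
Almost all of the edges are then needed for one clique, and there is no room for a $4$-dial or a $5$-dial of range $n^3$.
Instead we make coarse adjustments to the clique itself, and use dials only for the fine adjustments.

For $k\geqslant2$ and $0\leqslant j\leqslant k/2$, let $\Lambda(k,j)$ consist of a clique on $k$ vertices and two further nonadjacent vertices $v_1$ and $v_2$.
The vertex $v_1$ is joined to $j$ vertices of the clique, and $v_2$ is joined to the other $k-j$.
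Thus $\Lambda(k,0)=K_{k+1}\cup K_1$, and $\Lambda(k,j)$ has $\binom{k+1}{2}$ edges for every $j$.

\begin{lemma}\label{lem:Lambda}
Replacing $\Lambda(k,0)$ by $\Lambda(k,j)$ changes $t_4$ by $-(8k-12)j(k-j)$.
For $3\leqslant i\leqslant5$, it changes each of $t_i$ and $w_{i-1}$ by $O(k^{i-1})$.
\end{lemma}
\begin{proof}
In any graph, $t_4$ equals $2\sum_v\deg(v)^2-2m$ plus eight times the number of $4$-cycles.
In $\Lambda(k,j)$, the sum of the squared degrees is $k^3+k^2-2j(k-j)$.
No $4$-cycle contains both $v_1$ and $v_2$, and the number that contain one of them is
\[
(k-2)\left(\binom j2+\binom{k-j}2\right)=(k-2)\left(\binom k2-j(k-j)\right).
\]
This proves the first assertion.
The second holds because only walks through $v_1$ or $v_2$ are affected.
\end{proof}

The decimal exponents in the next result are chosen for convenience.

\begin{proposition}\label{pro:few}
Let $n$ be large and $2^e\leqslant n^3\leqslant2^{e+1}$.
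Let $\tau$ be admissible, with $0\leqslant\tau\leqslant C_0n^{7/3}$ and $R_n(\tau)\geqslant2^{e-4}+2n^{2.62}$.
Then $\tau$ is full.
\end{proposition}
\begin{proof}
Put $z=\sqrt{2\tau/n}$.
The hypotheses imply that $z\asymp n^{2/3}$.
Fix an integer $\kappa$ with $n^{2.62}\leqslant\kappa<n^{2.62}+2^{e-4}$.
These integers represent all residues modulo $2^{e-4}$.
So it suffices to show that the graphs with $(T,Q)=(\tau,\kappa)$ give at least $2^{\binom{e-4}{2}}$ classes.
We say that $\kappa$ is \emph{low} if $\kappa<2^{e-5}$, and \emph{high} otherwise.

\smallskip
\noindent\emph{Step 1: the graphs.}
Let $H$ be the disjoint union of the following dials, all in position $0$:
\begin{itemize}
\item a $3$-dial of range $n^{1.35}$ and order $O(n^{0.45})$;
\item a $4$-dial of range $n^{2.38}$ and order $O(n^{0.46})$;
\item if $\kappa$ is low, a $5$-dial of range $n^3$ and order $O(n^{1/2})$;
\item if $\kappa$ is high, a $5$-dial of range $n^{2.88}$ and order $O(n^{0.47})$;
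\item the dials of Corollary~\ref{cor:tail}.
\end{itemize}
These exist by Lemma~\ref{lem:dials}.
The graph $H$ has order $O(n^{1/2})$.
Its number $h$ of edges is $O(n)$, and is $O(n^{0.94})$ if $\kappa$ is high.

For an integer $\ell\geqslant0$, let $b=\lfloor\sqrt\ell\rfloor$ and let $B(\ell)=K_{b,b}\cup(\ell-b^2)K_2$.
This graph has $\ell$ edges and no triangles, and
\begin{equation}\label{eq:B}
w_2(B(\ell))=2b^3+2(\ell-b^2),\qquad w_3(B(\ell))=t_4(B(\ell))=2b^4+2(\ell-b^2).
\end{equation}
For $2\leqslant k\leqslant2z$ and $0\leqslant\ell\leqslant\ell_1:=\lceil2C_0n^{4/3}\rceil$, let $G(k,j,\ell)$ be the graph $\Lambda(k,j)\cup B(\ell)\cup H$, with isolated vertices added to reach order $n$.
It has only $O(n^{2/3})$ non-isolated vertices.
Hence $m=O(n^{4/3})$ and, by \eqref{eq:T},
\begin{equation}\label{eq:Tnm}
T=nm+O(n^2).
\end{equation}

\smallskip
\noindent\emph{Step 2: the range of $k$.}
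Put
\[
f(k)=\frac{nk^2}{2}-\frac{k^3}{3},\qquad
g(k)=\frac{nk^3}{6}+\frac{k^2z^2}{4}-\frac{3k^4}{8},\qquad
z^*=z+\frac{z^2}{3n}.
\]
The function $f$ is increasing on $[0,2z]$, with $f'\asymp n^{5/3}$ on $[z/2,2z]$.
Also $g'=O(n^{7/3})$ on $[0,2z]$.
Direct expansion gives
\[
f(z^*)=\tau+O(n^{5/3}),\qquad g(z^*)=R_n(\tau)+O(n^{7/3}),
\]
and \eqref{eq:T} gives
\[
T(G(k,0,0))=f(k)+O(n^{5/3}+nh).
\]
Let $k_1=\lfloor0.9z\rfloor$ if $\kappa$ is low, and $k_1=\lfloor z^*-n^{0.28}\rfloor$ if $\kappa$ is high.
We claim that
\begin{equation}\label{eq:k1}
T(G(k,0,0))\leqslant\tau\ \text{ for }2\leqslant k\leqslant k_1,\qquad\text{and}\qquad g(k_1)\geqslant\kappa .
\end{equation}
If $\kappa$ is low, then $T(G(k,0,0))\leqslant0.81\tau+O(n^2)$ and $g(k_1)=(0.729+o(1))R_n(\tau)>2^{e-5}$.
If $\kappa$ is high, then $\tau-f(k_1)\asymp n^{5/3+0.28}$, which dominates $nh=O(n^{1.94})$.
In this case we also have
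\[
g(k_1)=R_n(\tau)-O(n^{7/3+0.28})\geqslant R_n(\tau)-n^{2.62}\geqslant\kappa .
\]
This proves \eqref{eq:k1}.

\smallskip
\noindent\emph{Step 3: approximating $\tau$ and $\kappa$.}
Let $2\leqslant k\leqslant k_1$.
By \eqref{eq:Tnm}, we have $T(G(k,0,\ell_1))>\tau$.
By \eqref{eq:T} and \eqref{eq:B}, increasing $\ell$ by one changes $T$ by an integer that is $O(n^{4/3})$ and is congruent to $n$ modulo $2$.
In view of \eqref{eq:k1}, we can choose $\ell=\ell(k)$ so that $T(G(k,0,\ell))-\tau$ is even and is $O(n^{4/3})$.
For this choice, \eqref{eq:Tnm} gives
\[
m=\tfrac12z^2+O(n),\qquad \ell=\tfrac12(z^2-k^2)+O(n).
\]

We now evaluate the terms of \eqref{eq:Q}, each with an error of $O(n^{7/3})$.
The term $\frac16nt_3$ is $\frac16nk^3+Q_H$, where $Q_H:=\frac16nt_3(H)$ does not depend on $k$ and satisfies $0\leqslant Q_H=O(n^{5/2})$.
The term $\frac12m^2$ is $\frac18z^4$.
To $\frac14t_4-\frac12w_3$, the clique contributes $-\frac14k^4$, the graph $B(\ell)$ contributes $-\frac18(z^2-k^2)^2$, and $H$ contributes only $O(n^2)$.
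Adding these, we obtain
\[
Q(G(k,0,\ell(k)))=g(k)+Q_H+O(n^{7/3}).
\]
We have $g(2)+Q_H<\kappa\leqslant g(k_1)+Q_H$ and $g(k+1)-g(k)=O(n^{7/3})$.
So we can fix $k$ with
\begin{equation}\label{eq:choosek}
g(k)+Q_H=\kappa+O(n^{7/3}).
\end{equation}
Write $G_j=G(k,j,\ell(k))$.

\smallskip
\noindent\emph{Step 4: attaining $\tau$ and $\kappa$.}
All the graphs $G_j$ have the same number of edges, and so their values of $T$ have the same parity.
By Step 3, Lemma~\ref{lem:Lambda} and Corollary~\ref{cor:formulae}, uniformly for $0\leqslant j\leqslant k/2$,
\begin{gather*}
T(G_j)=\tau+O(n^{4/3}),\qquad Q(G_j)=\kappa+O(n^{7/3}),\\
c_5(G_j)=c_5(G_0)+nk\,j(k-j)+O(n^{8/3}).
\end{gather*}
Turning a dial of order $N$ fixes $m$ and changes $t_i$ and $w_{i-1}$ by $O(N^i)$.
So, by Corollary~\ref{cor:formulae}, it changes $Q$ by $O(nN^3)$ and $c_5$ by $O(nN^4+mN^3)$.

Since $4/3<1.35$, we can turn the $3$-dial in $G_j$ to make $T=\tau$.
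After this, $Q=\kappa+O(n^{2.35})$.
Since $2.35<2.38$, we can then turn the $4$-dial to make $Q=\kappa$.
The resulting graph $\Gamma_j$ has $(T,Q)=(\tau,\kappa)$ and
\begin{equation}\label{eq:c5j}
c_5(\Gamma_j)=c_5(G_0)+nk\,j(k-j)+O(n^{2.84}).
\end{equation}

\smallskip
\noindent\emph{Step 5: the remaining coefficients.}
If $\kappa$ is low, then Lemma~\ref{lem:count}, applied to $\Gamma_0$ with $K=4$, completes the proof.

Suppose that $\kappa$ is high.
By \eqref{eq:choosek}, we have $\frac16nk^3=\kappa+O(n^{8/3})$, and hence $\frac14nk^3\geqslant(\frac32-o(1))2^{e-5}$.
As $j$ runs from $0$ to $\lfloor k/2\rfloor$, the quantity $nk\,j(k-j)$ increases from $0$ to $(\frac14-o(1))nk^3$ in steps of size $O(n^{7/3})$.
The $5$-dial has range $n^{2.88}$, which exceeds both these steps and the error in \eqref{eq:c5j}.
By choosing $j$ and turning the $5$-dial, we can therefore make $\lfloor c_5\rfloor$ equal to each of $2^{e-5}$ consecutive integers.
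This gives $2^{e-5}$ graphs with $(T,Q)=(\tau,\kappa)$ whose values of $c_5$ are distinct modulo $2^{e-5}$.
Applying Lemma~\ref{lem:count} with $K=5$ to each of them, we obtain $2^{e-5}\cdot2^{\binom{e-5}{2}}=2^{\binom{e-4}{2}}$ classes.
\end{proof}

\section{The number of congruence classes}\label{sec:threshold}

In this section we combine Proposition~\ref{pro:Qbound} with the constructions of Section~\ref{sec:construct}.

\subsection{Locating the threshold}

Put $y=(3\cdot2^{e-4})^{1/9}$, so that
\[
2^{e-4}=\tfrac13y^9,\qquad 2^{e-2}=\tfrac16(2y^3)^3,\qquad \theta_e=2y^3+y+\tfrac{11}{12}.
\]
For real $\nu\geqslant3$, let $\Delta(\nu)=\binom\nu3-2^{e-2}$.
When $\Delta(\nu)\geqslant0$, let $F(\nu)=R_\nu(\Delta(\nu)/2)$.

\begin{lemma}\label{lem:F}
The function $F$ is increasing.
For large $e$ and $|\eta|\leqslant1$, we have $\Delta(\theta_e+\eta)\asymp y^7$ and
\[
F(\theta_e+\eta)=2^{e-4}+\tfrac12\eta y^8+O(y^7).
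\]
\end{lemma}
\begin{proof}
We have $F(\nu)=\frac16\nu z^3+\frac1{24}z^4$, where $z^2=\Delta(\nu)/\nu=\frac16(\nu-1)(\nu-2)-2^{e-2}/\nu$ increases with $\nu$.
Now let $\nu=\theta_e+\eta$, so that $\nu-1=2y^3+y+\eta-\frac1{12}$.
Since $\binom\nu3=\frac16(\nu-1)^3+O(\nu)$, we get
\[
\Delta(\nu)=2y^7+2\big(\eta-\tfrac1{12}\big)y^6+O(y^5),\qquad z^2=y^4+\big(\eta-\tfrac1{12}\big)y^3+O(y^2).
\]
Therefore $\frac16\nu z^3=\frac13y^9+\frac12(\eta-\frac1{12})y^8+O(y^7)$ and $\frac1{24}z^4=\frac1{24}y^8+O(y^7)$.
\end{proof}

\begin{theorem}\label{thm:effective}
There is an effectively computable $e_1$ such that the following statements hold for all $e\geqslant e_1$ and $n\geqslant1$.
\begin{enumerate}[(i)]
\item If $n\geqslant\theta_e+2^{-e/100}$, then $|\mathcal P_{n,e}|=U(n,e)$.
\item If $n\leqslant\theta_e-2^{-e/100}$, then $|\mathcal P_{n,e}|<U(n,e)$.
\end{enumerate}
\end{theorem}
\begin{proof}
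Write $\Delta=\binom n3-2^{e-2}$.
Since $2^{-e/100}\asymp y^{-0.09}$, Lemma~\ref{lem:F} gives a constant $c>0$ such that
\begin{equation}\label{eq:gap}
F(\theta_e+2^{-e/100})\geqslant2^{e-4}+cy^{7.91},\qquad F(\theta_e-2^{-e/100})\leqslant2^{e-4}-cy^{7.91}.
\end{equation}

(i) Here $\Delta>0$ and $2^e\leqslant n^3$.
We first show that every admissible $\tau$ with $\frac12\Delta\leqslant\tau\leqslant\frac12\binom n3$ is full.
If $\tau\geqslant C_0n^{7/3}$, then this is Proposition~\ref{pro:many}.
Otherwise $\Delta<2C_0n^{7/3}$, so $n^3=(\frac32+o(1))2^e$ and $n^{2.62}\asymp y^{7.86}$.
By \eqref{eq:gap}, we then have $R_n(\tau)\geqslant F(n)\geqslant2^{e-4}+2n^{2.62}$, and Proposition~\ref{pro:few} applies.

Since $\chi_{-S}(x)=(-1)^n\chi_S(-x)$, negation takes distinct classes to distinct classes.
By Lemma~\ref{lem:TQ}(iii), if $\tau$ is full then so is $\binom n3-\tau$.
Note also that $\binom n3$ is even when $n$ is even.
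Hence every admissible $\tau$ in the interval $[\frac12\Delta,\binom n3-\frac12\Delta]$ is full.
This interval has length $2^{e-2}$, so it meets every admissible residue modulo $2^{e-2}$.
As $a_3=4T$, different residues give different classes.
Now (i) follows from \eqref{eq:alpha} and \eqref{eq:GY}.

(ii) It suffices to find an admissible $\tau$ and an integer $\kappa$ such that no Seidel matrix of order $n$ has both $T\equiv\tau\pmod{2^{e-2}}$ and $Q\equiv\kappa\pmod{2^{e-4}}$.
Indeed, Corollary~\ref{cor:fibre} with $K=4$ then gives
\[
|\mathcal P_{n,e}|\leqslant(\alpha2^{e-4}-1)2^{\binom{e-4}{2}}<U(n,e).
\]
If $\Delta<0$, then $T\equiv0\pmod{2^{e-2}}$ forces $T=0$ and hence $Q=0$.
So we can take $(\tau,\kappa)=(0,1)$.

Suppose that $\Delta\geqslant0$.
Then $n\asymp y^3$ and $\Delta=O(n^{7/3})$.
Let $\tau$ be the even integer with $\frac12\Delta\leqslant\tau<\frac12\Delta+2$.
If $T(S)\equiv\tau\pmod{2^{e-2}}$, then $T(S)$ is either $\tau$ or $\tau+2^{e-2}$.
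In the first case, Proposition~\ref{pro:Qbound} gives $0\leqslant Q(S)\leqslant F(n)+O(n^{5/2})$.
In the second case $T(-S)=\Delta-\tau\leqslant\frac12\Delta$, so the same bounds hold for $Q(-S)$.
Moreover, Lemma~\ref{lem:TQ}(iii) gives
\[
Q(S)=Q(-S)+(n-3)2^{e-4}+\tfrac14(n-3)(2\tau-\Delta),
\]
and the last term lies between $0$ and $n$.
In both cases, then, $Q(S)$ is congruent modulo $2^{e-4}$ to an integer between $0$ and $F(n)+O(n^{5/2})$.
Since $n^{5/2}\asymp y^{7.5}$, it follows from \eqref{eq:gap} that this upper limit is less than $2^{e-4}-1$.
So we can take $\kappa=-1$.
\end{proof}

\subsection{The distance from the threshold to an integer}

It remains to show that $\theta_e$ is not too close to an integer.
We use the following case of Schlickewei's $p$-adic Subspace Theorem~\cite{Schlickewei}; see also \cite[Section 2.2]{Bilu}.
Here $|\cdot|_2$ is the $2$-adic absolute value and $\|\mathbf x\|=\max_i|x_i|$.

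\begin{theorem}\label{thm:subspace}
Let $L_1,\dots,L_d$ be linearly independent linear forms in $d$ variables with real algebraic coefficients, and let $\varepsilon>0$.
The nonzero $\mathbf x\in\mathbb Z^d$ with
\[
\prod_{i=1}^d|L_i(\mathbf x)|\,|x_i|_2\leqslant\|\mathbf x\|^{-\varepsilon}
\]
lie in finitely many proper subspaces of $\mathbb Q^d$.
\end{theorem}

The next argument is a standard application of this theorem to power sums, in the manner of Corvaja and Zannier~\cite{CZ}.

\begin{lemma}\label{lem:dioph}
For all but finitely many $e$, every integer $N$ satisfies $|N-\theta_e|\geqslant2^{-e/100}$.
\end{lemma}
\begin{proof}
Suppose not.
Then, for some fixed $i\in\{0,\dots,8\}$, there are infinitely many $e=9j+i$ for which some integer $N_j$ satisfies $|N_j-\theta_e|<2^{-e/100}$.
With $\beta=(3\cdot2^{i-4})^{1/9}$, we have $\theta_e=2\beta^38^j+\beta2^j+\frac{11}{12}$.
Take $\mathbf x=(N_j,8^j,2^j,1)$ and
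\[
L_1=x_1-2\beta^3x_2-\beta x_3-\tfrac{11}{12}x_4,\qquad L_2=x_2,\qquad L_3=x_3,\qquad L_4=x_4 .
\]
The product in Theorem~\ref{thm:subspace} is less than $2^{-e/100}$.
Since $\|\mathbf x\|=O(2^{e/3})$, this is at most $\|\mathbf x\|^{-1/50}$ when $e$ is large.
Hence there are rationals $\gamma_1,\dots,\gamma_4$, not all zero, such that
\[
\gamma_1N_j+\gamma_28^j+\gamma_32^j+\gamma_4=0
\]
for infinitely many $j$.
Dividing by $8^j$ and letting $j\to\infty$ gives $2\beta^3\gamma_1+\gamma_2=0$.
But $\beta^3$ is irrational, because $3\cdot2^{i-4}$ is not the cube of a rational.
So $\gamma_1=\gamma_2=0$, and then $\gamma_3=\gamma_4=0$, a contradiction.
\end{proof}

Theorem~\ref{thm:effective} and Lemma~\ref{lem:dioph} together give our main result.

\begin{theorem}\label{thm:main}
There exists $e_0$ such that, for all $e\geqslant e_0$ and all $n\geqslant1$, we have $|\mathcal P_{n,e}|=U(n,e)$ if and only if
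\[
n>(3\cdot 2^{e-1})^{1/3}+(3\cdot 2^{e-4})^{1/9}+\frac{11}{12}.
\]
\end{theorem}

\subsection{Below the threshold}

For smaller $n$, the trivial bounds on the sizes of the coefficients account for the missing classes, up to a constant factor.

\begin{theorem}\label{thm:below}
Fix an integer $K\geqslant3$.
For all $e\geqslant3$ and all $n\geqslant2^{e/K}$,
\[
|\mathcal P_{n,e}|\asymp_K U(n,e)\prod_{r=3}^K\min\Big(1,\frac{n^r}{2^e}\Big).
\]
\end{theorem}
\begin{proof}
Let implied constants depend on $K$.
When $e$ is bounded, both sides are $\asymp1$.
So we may assume that $e$, and hence $n$, is large.
The right-hand side has the same order of magnitude as
\[
2^{\binom{e-K}{2}}\prod_{r=3}^K\min(2^e,n^r).
\]
The upper bound now follows from Corollary~\ref{cor:fibre}, since $|a_r|\leqslant r!\binom nr\leqslant n^r$.

For the lower bound, let $\varepsilon>0$ be small and apply Lemma~\ref{lem:dials}(i).
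For $3\leqslant r\leqslant K$, take an $r$-dial of range $\lfloor\min(2^{e-r},(\varepsilon n)^r)\rfloor$, using $d=r$.
For $K<r<e$, take an $r$-dial of range $2^{e-r}$, using $d=K+1$.
The total order is $O(\varepsilon n+n^{K/(K+1)}+e^3)$, which is at most $n$ for a suitable $\varepsilon=\varepsilon(K)$.
Add isolated vertices to reach order $n$, and apply Lemma~\ref{lem:count} to all of these dials.
\end{proof}

\section{Concluding remarks}

Some restriction on $e$ is needed in Theorem~\ref{thm:main}.
For $e=3$, equality holds in \eqref{eq:GY} for every $n\geqslant2$, as is shown by the empty graph and the graph with one edge, whereas $\theta_3>4$.
We have not computed the constant $e_1$ of Theorem~\ref{thm:effective}, and our estimates would make it very large.
Thus the threshold for the small values of $e$ used in the study of equiangular lines is not determined here.
An effective value of $e_0$ would follow from an effective version of Lemma~\ref{lem:dioph}.

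Theorem~\ref{thm:below} does not cover the case in which $2^e$ grows faster than every power of $n$.
For fixed $n$ and large $e$, the number $|\mathcal P_{n,e}|$ is the number of distinct spectra of Seidel matrices of order $n$.
Dials placed on disjoint sets of vertices seem too wasteful to estimate that number well.

\end{document}
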